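\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,bbm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ind}{\mathbbm{1}}
\newcommand{\ldf}{\bm{\varphi_l}}
\newcommand{\udf}{\bm{\varphi_u}}
\newcommand{\Disc}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\YB}{\mathcal{Y}}
\newcommand{\UB}{\mathcal{U}}
\newcommand{\VB}{\mathcal{V}}
\newcommand{\HB}{\mathcal{H}}
\newcommand{\Mt}{\mathcal{M}}
\newcommand{\Nt}{\mathcal{N}}
\newcommand{\xx}{\bm{x}}
\newcommand{\yy}{\bm{y}}
\newcommand{\uu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\DeclareMathOperator{\sgn}{sign}

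\begin{document}

\title[Democracy of quasi-greedy bases via Bang's lemma]{Democracy of quasi-greedy bases in $p$-Banach spaces via Bang's lemma, with applications to the Hardy spaces $H_p(\Disc^d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albiac, Ansorena and Bello proved that, for $0<p<1$, every quasi-greedy basis of $H_p(\Disc)$ is democratic and no quasi-greedy basis of $H_p(\Disc^d)$, $d\ge 2$, is. We give a short and elementary proof of the comparison theorem for democracy functions behind these results. A single choice of signs, that of Bang's lemma, yields both the lower and the upper estimate. The argument compares the sums of basis vectors set by set, and it determines the democracy functions of all quasi-greedy bases of $H_p(\Disc^d)$.
\end{abstract}

\maketitle

\section{Introduction}\noindent
The Thresholding Greedy Algorithm approximates a vector by retaining its $m$ largest coefficients with respect to a basis. Konyagin and Temlyakov \cite{KT} isolated two properties that govern its performance. A basis is quasi-greedy when the algorithm is bounded, and democratic when sums of equally many basis vectors have comparable sizes. Together, these properties characterize almost greedy bases, both in Banach spaces \cite{DKKT} and in quasi-Banach spaces \cite{AABW}.

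In some spaces the first property implies the second. This is so in $\ell_2$ \cite{W00}, in $c_0$ \cite{DKK}, in $\ell_1$ \cite{DST}, and in $\ell_p$ for $0<p<1$ \cite{AAW}. The last of these papers asked about the Hardy spaces $H_p(\Disc^d)$, $0<p<1$. Albiac, Ansorena and Bello \cite{AAB} answered that all quasi-greedy bases are democratic if $d=1$, and that none is if $d\ge2$.

Their answer comes from a general theorem \cite[Theorem 4.1]{AAB} on the lower and upper democracy functions $\ldf$ and $\udf$. Let $\XB$ be a truncation quasi-greedy basis of a quasi-Banach space, with $\ldf[\XB]$ doubling and $\sum_m 1/\ldf[\XB](m)<\infty$. The theorem states that every complemented truncation quasi-greedy basic sequence $\YB$ satisfies
\begin{equation}\label{eq:goal}
\ldf[\XB]\lesssim\ldf[\YB]\le\udf[\YB]\lesssim\udf[\XB].
\end{equation}
The proof in \cite{AAB}, which is the only one we know of, embeds the space in a weighted weak Lorentz space. It uses that this lattice is $L$-convex and has a strongly absolute unit vector system, and it extends functionals through the Banach envelope. The lower estimate then comes from a lattice version of the Khintchine--Maurey inequality, and the upper one from a form of Hall's marriage theorem.

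We prove \eqref{eq:goal} without any of these tools. To each vector $\yy_i$ of $\YB$ we assign a vector $\xx_{\nu(i)}$ of $\XB$, so that each of the two has a large coefficient on the other. A direct estimate shows that $\nu$ has uniformly bounded fibres. Then one lemma, applied once in each direction, gives
\begin{equation}\label{eq:setwise}
\Big\lVert\sum_{i\in A}\yy_i\Big\rVert\approx\Big\lVert\sum_{n\in\nu(A)}\xx_n\Big\rVert,\quad A\text{ finite}.
\end{equation}
This does not require the doubling condition, and it implies \eqref{eq:goal} when that condition holds. Apart from the Aoki--Rolewicz renorming, the proof uses only the definitions.

Several ideas are borrowed. The selection of large coefficients is due to Kalton \cite{K}. It was developed for unconditional bases in \cite{KLW,W97} and for quasi-greedy bases in \cite{AAW,AAB}. The device of using a lower estimate for $\ldf[\YB]$ to make the $\YB$-coefficients summable appears in \cite{AAW}. The choice of signs comes from Bang's solution of the plank problem \cite{Bang}; see \cite{Ball} for its use with matrices. What we add is the direct bound on the fibres, and the observation that Bang's signs produce test vectors with bounded coefficients.

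Section~\ref{sect:background} fixes the notation and proves the one standard fact that we need. Section~\ref{sect:main} contains the proof of \eqref{eq:goal} and \eqref{eq:setwise}. Hardy spaces are treated in Section~\ref{sect:Hp} and mixed-norm spaces in Section~\ref{sect:further}. Numbered references to \cite{AAB} are to its arXiv version.

\section{Terminology and background}\label{sect:background}\noindent
Let $\XX$ be a real or complex quasi-Banach space. Our statements are unaffected by renorming. So, by the Aoki--Rolewicz theorem, we assume that $\norm{f+g}^r\le\norm{f}^r+\norm{g}^r$ for some $0<r\le1$ and all $f,g\in\XX$. The symbols $\lesssim$ and $\approx$ denote inequality and equivalence up to constants that do not depend on the integer $m$ or the finite set $A$ involved.

\subsection{Bases and democracy functions}
A \emph{basis} of $\XX$ is a bounded countable family $\XB=(\xx_n)_{n\in\Nt}$ with dense linear span that has a bounded family $(\xx_n^*)_{n\in\Nt}$ of biorthogonal functionals. It need not be a Schauder basis. We take index sets to be infinite, the finite case being trivial. By density, $(\xx_n^*(f))_{n\in\Nt}\in c_0(\Nt)$ for all $f\in\XX$. We write $A_m(f)$ for the set of indices of the $m$ coefficients of $f$ of largest modulus, ties being broken by a fixed enumeration of $\Nt$.

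A \emph{complemented basic sequence} is a basis of the range of a bounded linear projection $P$ on $\XX$. We always extend its biorthogonal functionals to $\XX$ by composing them with $P$; they remain uniformly bounded. A basis of $\XX$ is the case where $P$ is the identity.

For $A\subseteq\Nt$ finite put $\Ind_A[\XB]=\sum_{n\in A}\xx_n$. The \emph{lower} and \emph{upper democracy functions} of $\XB$ are
\[
\ldf[\XB](m)=\inf_{m\le\abs{A}<\infty}\norm{\Ind_A[\XB]},\qquad
\udf[\XB](m)=\sup_{\abs{A}\le m}\norm{\Ind_A[\XB]}.
\]
Both are positive and non-decreasing, and $\ldf[\XB]\le\udf[\XB]$. We call $\XB$ \emph{democratic} if $\udf[\XB]\lesssim\ldf[\XB]$. A sequence $(s_m)_{m=1}^\infty$ is \emph{doubling} if $s_{2m}\lesssim s_m$. Splitting a set in two shows that $\udf[\XB]$ is always doubling. Finally, we set
\[
\sigma(\XB)=\sum_{m=1}^\infty\frac{1}{\ldf[\XB](m)}\in(0,\infty].
\]

\subsection{Truncation quasi-greedy bases}
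A basis $\XB$ is \emph{quasi-greedy} if there is a constant $C$ with $\lVert\sum_{n\in A_m(f)}\xx_n^*(f)\,\xx_n\rVert\le C\norm{f}$ for all $f$ and $m$. It is \emph{truncation quasi-greedy} if there is a constant $\Gamma$ with
\begin{equation}\label{eq:TQG}
\min_{n\in A_m(f)}\abs{\xx_n^*(f)}\,\Big\lVert\sum_{n\in A_m(f)}\sgn(\xx_n^*(f))\,\xx_n\Big\rVert\le\Gamma\norm{f}
\end{equation}
for all $f$ and $m$. Here $\sgn(a)=a/\abs{a}$ for $a\ne0$, and $\sgn(0)=1$. Every quasi-greedy basis, and in particular every semi-normalized unconditional basis, is truncation quasi-greedy \cite[Theorem 4.13]{AABW}.

The next lemma is known (see \cite{AABW} and \cite{AABer}). We include a proof for completeness.

\begin{lemma}\label{lem:basic}
Let $\XB=(\xx_n)_{n\in\Nt}$ be a complemented truncation quasi-greedy basic sequence in $\XX$. There is a constant $C$ such that, for all $f\in\XX$ and all nonempty finite $A\subseteq\Nt$,
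\begin{equation}\label{eq:dom}
\Big\lVert\sum_{n\in A}a_n\xx_n\Big\rVert\le C\norm{f}
\quad\text{whenever}\quad
\max_{n\in A}\abs{a_n}\le\min_{n\in A}\abs{\xx_n^*(f)}.
\end{equation}
Consequently, the non-increasing rearrangement $(c_m)_{m=1}^\infty$ of $(\abs{\xx_n^*(f)})_{n\in\Nt}$ satisfies
\begin{equation}\label{eq:decay}
c_m\le\frac{C\norm{f}}{\ldf[\XB](m)}\quad(m\in\NN),
\qquad
\sum_{n\in\Nt}\abs{\xx_n^*(f)}\le C\sigma(\XB)\norm{f}.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $f$ by $Pf$, we may suppose that $\XB$ is a basis. By homogeneity we may suppose that the minimum in \eqref{eq:dom} is $1$. Put $G=\{n\colon\abs{\xx_n^*(f)}\ge1\}$, $z_n=\sgn(\xx_n^*(f))\,\xx_n$, and $z_B=\sum_{n\in B}z_n$ for $B\subseteq G$. Then $A\subseteq G$, and \eqref{eq:TQG} gives $\norm{z_G}\le\Gamma\norm{f}$. Applying \eqref{eq:TQG} to $z_G+\eta z_B$ with $m=\abs{B}$ and letting $\eta\downarrow0$, we get
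\[
\norm{z_B}\le\Gamma\norm{z_G}\le\Gamma^2\norm{f},\quad B\subseteq G.
\]
If $0\le b_n\le1$, binary expansion gives $\sum_{n\in A}b_nz_n=\sum_{k\ge1}2^{-k}z_{B_k}$ with $B_k\subseteq A$. This vector has quasi-norm at most $(2^r-1)^{-1/r}\Gamma^2\norm{f}$. The sum in \eqref{eq:dom} is a combination of at most four such vectors with unimodular coefficients, so \eqref{eq:dom} follows. For \eqref{eq:decay}, take $A=A_m(f)$ and $a_n=c_m$, and then sum over $m$.
\end{proof}

\section{Large coefficients and their effect on sums of basis vectors}\label{sect:main}\noindent
By \eqref{eq:dom}, to bound $\norm{\Ind_B[\XB]}$ it is enough to find a vector of controlled size whose coefficients are large on the whole of $B$. The obstacle is cancellation, and Bang's choice of signs removes it.

\subsection{Choosing signs}

\begin{lemma}[cf.\ \cite{Bang}]\label{lem:Bang}
Given a finite scalar matrix $(a_{k,j})_{k\in B,\,j\in A}$, there are scalars $(t_j)_{j\in A}$ such that
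\[
\abs{t_j}\le\sum_{k\in B}\abs{a_{k,j}}\quad(j\in A),\qquad
\Big\lvert\sum_{j\in A}a_{k,j}t_j\Big\rvert\ge\sum_{j\in A}\abs{a_{k,j}}^2\quad(k\in B).
\]
\end{lemma}

\begin{proof}
Let $w_k\in\ell_2(A)$ be the $k$th row. Choose signs $\varepsilon_k=\pm1$ that maximize the Euclidean norm of $w=\sum_{k\in B}\varepsilon_kw_k$. Expanding $\norm{w-2\varepsilon_kw_k}_2^2\le\norm{w}_2^2$ gives $\varepsilon_k\operatorname{Re}\langle w_k,w\rangle\ge\norm{w_k}_2^2$. Take $t_j=\overline{w(j)}=\sum_{k\in B}\varepsilon_k\overline{a_{k,j}}$, so that $\sum_{j\in A}a_{k,j}t_j=\langle w_k,w\rangle$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\UB=(\uu_j)$ and $\VB=(\vv_k)$ be complemented truncation quasi-greedy basic sequences in $\XX$ with $\sigma(\VB)<\infty$, and let $\delta>0$. There is a constant $D$ such that
\[
\norm{\Ind_B[\VB]}\le D\norm{\Ind_A[\UB]}
\]
whenever $A$ and $B$ are nonempty finite sets and for each $k\in B$ there is $j\in A$ with $\abs{\vv_k^*(\uu_j)}\ge\delta$.
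\end{lemma}

\begin{proof}
Let $C$ be a constant for which Lemma~\ref{lem:basic} holds for both sequences. By \eqref{eq:decay}, $L=\sup_j\sum_k\abs{\vv_k^*(\uu_j)}$ is finite. Lemma~\ref{lem:Bang}, with $a_{k,j}=\vv_k^*(\uu_j)$, provides $f=\sum_{j\in A}t_j\uu_j$ such that $\abs{t_j}\le L$ for $j\in A$ and $\abs{\vv_k^*(f)}\ge\delta^2$ for $k\in B$. Apply \eqref{eq:dom} to $\VB$ and the vector $f$, and then to $\UB$ and the vector $L\Ind_A[\UB]$:
\[
\delta^2\norm{\Ind_B[\VB]}\le C\norm{f}\le C^2L\norm{\Ind_A[\UB]}.\qedhere
\]
\end{proof}

\subsection{Choosing indices}

\begin{lemma}\label{lem:nu}
Let $\XB=(\xx_n)_{n\in\Nt}$ be a truncation quasi-greedy basis of $\XX$ with $\sigma(\XB)<\infty$, and let $\YB=(\yy_i)_{i\in\Mt}$ be a complemented truncation quasi-greedy basic sequence in $\XX$. There are $\delta>0$, $K\in\NN$ and an at most $K$-to-one map $\nu\colon\Mt\to\Nt$ such that
\begin{equation}\label{eq:large}
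\lvert\xx_{\nu(i)}^*(\yy_i)\rvert\ge\delta
\quad\text{and}\quad
\lvert\yy_i^*(\xx_{\nu(i)})\rvert\ge\delta,\quad i\in\Mt.
\end{equation}
\end{lemma}

\begin{proof}
Let $b$ bound all of $\norm{\xx_n}$, $\norm{\xx_n^*}$, $\norm{\yy_i}$ and $\norm{\yy_i^*}$, and let $C$ be as in Lemma~\ref{lem:basic} for both sequences. By \eqref{eq:decay}, $f\mapsto\sum_n\xx_n^*(f)\,\yy_i^*(\xx_n)$ is a bounded functional. It agrees with $\yy_i^*$ on $\XB$, hence on $\XX$. Therefore
\[
1=\yy_i^*(\yy_i)=\sum_{n\in\Nt}\xx_n^*(\yy_i)\,\yy_i^*(\xx_n).
\]
Fix $N\in\NN$ with $Cb^3\sum_{m>N}1/\ldf[\XB](m)\le1/2$. By \eqref{eq:decay}, the moduli of the terms with $n\notin A_N(\yy_i)$ add up to at most $1/2$. So one of the other $N$ terms has modulus at least $1/(2N)$; call its index $\nu(i)$. Both factors of this term have modulus at most $b^2$, which gives \eqref{eq:large} with $\delta=1/(2Nb^2)$.

Now let $F\subseteq\nu^{-1}(n)$ be finite and nonempty, and put
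\[
g=\delta\sum_{i\in F}\overline{\sgn(\xx_n^*(\yy_i))}\,\yy_i.
\]
The second inequality in \eqref{eq:large} lets us apply \eqref{eq:dom} to $\YB$ and the vector $\xx_n$, so $\norm{g}\le Cb$. The first one gives $\delta^2\abs{F}\le\xx_n^*(g)\le Cb^2$. Hence $K=\lceil Cb^2/\delta^2\rceil$ works.
\end{proof}

\subsection{Lower and upper estimates for democracy functions}
We can now prove the main theorem. Its last assertion is \cite[Theorem 4.1]{AAB}.

\begin{theorem}\label{thm:main}
Let $\XB=(\xx_n)_{n\in\Nt}$ be a truncation quasi-greedy basis of a quasi-Banach space $\XX$ such that
\[
\sum_{m=1}^\infty\frac{1}{\ldf[\XB](m)}<\infty,
\]
and let $\YB=(\yy_i)_{i\in\Mt}$ be a complemented truncation quasi-greedy basic sequence in $\XX$. Then $\sigma(\YB)<\infty$, and there are $K\in\NN$ and an at most $K$-to-one map $\nu\colon\Mt\to\Nt$ such that
\begin{equation}\label{eq:main1}
\norm{\Ind_A[\YB]}\approx\norm{\Ind_{\nu(A)}[\XB]},\quad A\subseteq\Mt\text{ finite},
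\end{equation}
and
\begin{equation}\label{eq:main2}
\ldf[\XB](\lceil m/K\rceil)\lesssim\ldf[\YB](m)\le\udf[\YB](m)\lesssim\udf[\XB](m),\quad m\in\NN.
\end{equation}
In particular, if $\ldf[\XB]$ is doubling, then
\[
\ldf[\XB]\lesssim\ldf[\YB]\le\udf[\YB]\lesssim\udf[\XB].
\]
\end{theorem}

\begin{proof}
Take $\delta$, $K$ and $\nu$ from Lemma~\ref{lem:nu}. By the first inequality in \eqref{eq:large}, Lemma~\ref{lem:transfer} applies with $\UB=\YB$ and $\VB=\XB$, and gives
\[
\norm{\Ind_{\nu(A)}[\XB]}\lesssim\norm{\Ind_A[\YB]}.
\]
Since $\abs{\nu(A)}\ge\abs{A}/K$, the lower estimate in \eqref{eq:main2} follows. Hence, for some constant $D$,
\[
\sigma(\YB)\le D\sum_{m=1}^\infty\frac{1}{\ldf[\XB](\lceil m/K\rceil)}=DK\sigma(\XB)<\infty.
\]
By this and the second inequality in \eqref{eq:large}, Lemma~\ref{lem:transfer} also applies with $\UB=\XB$ and $\VB=\YB$, and gives
\[
\norm{\Ind_A[\YB]}\lesssim\norm{\Ind_{\nu(A)}[\XB]}.
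\]
This proves \eqref{eq:main1} and, since $\abs{\nu(A)}\le\abs{A}$, the upper estimate in \eqref{eq:main2}. Finally, if $\ldf[\XB]$ is doubling, then $\ldf[\XB](m)\lesssim\ldf[\XB](\lceil m/K\rceil)$.
\end{proof}

The following corollary contains \cite[Theorems 4.4 and 4.5]{AAB}. Unlike the first of those results, it does not assume that $\ldf[\YB]$ is doubling.

\begin{corollary}\label{cor:two}
Let $\XB$ and $\YB$ be truncation quasi-greedy bases of $\XX$, and suppose that $\sigma(\XB)<\infty$. Then:
\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*, widest=iii]
\item $\udf[\YB]\approx\udf[\XB]$;
\item if $\ldf[\XB]$ is doubling, then $\ldf[\YB]\approx\ldf[\XB]$;
\item $\YB$ is democratic if and only if $\XB$ is.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\sigma(\YB)<\infty$, Theorem~\ref{thm:main} also holds with the two bases interchanged. This gives (i), as well as $K'\in\NN$ with $\ldf[\YB](m)\lesssim\ldf[\XB](K'm)$, and (ii) follows. If $\XB$ is democratic, then $\ldf[\XB]\approx\udf[\XB]$ is doubling, so $\YB$ is democratic by (i) and (ii). The converse holds by symmetry.
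\end{proof}

\begin{remark}
Our argument also avoids two difficulties in the arXiv version of \cite{AAB}. The counting result \cite[Lemma 3.5]{AAB} is stated for arbitrary bounded families with $\yy_i^*(\yy_i)=1$, and in that generality it fails, as one sees by repeating a single pair. The bound on the fibres in Lemma~\ref{lem:nu} takes its place. In the proof of the upper estimate \cite[Lemma 3.11]{AAB}, the test vector depends on the functional being tested, whereas Lemma~\ref{lem:Bang} supplies one vector for all the functionals. Section 3 of \cite{AAB} also states one-sided estimates under other hypotheses, such as strong absoluteness or the Hahn--Banach extension property. We neither use nor reprove those.
\end{remark}

\section{Applications to Hardy spaces}\label{sect:Hp}\noindent
Fix $0<p<1$ and $d\in\NN$, and put
\[
h_m=m^{1/p}(1+\log m)^{-(d-1)(1/p-1/2)},\quad m\in\NN.
\]
As in \cite{AAB}, the only information we need about $H_p(\Disc^d)$ is that it has a semi-normalized unconditional basis $\HB^d$ with
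\begin{equation}\label{eq:Hp}
\ldf[\HB^d](m)\approx h_m,\qquad\udf[\HB^d](m)\approx m^{1/p},\quad m\in\NN.
\end{equation}
For $d=1$ see \cite{W84,KLW}. For $d\ge2$ one takes the tensor product basis; see \cite{W97} and \cite[\S4]{W00}.

\begin{corollary}\label{cor:Hp}
Let $0<p<1$ and $d\in\NN$.
\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*, widest=ii]
\item Every truncation quasi-greedy basis $\YB$ of a complemented subspace of $H_p(\Disc^d)$ satisfies
\[
h_m\lesssim\ldf[\YB](m)\le\udf[\YB](m)\lesssim m^{1/p},\quad m\in\NN.
\]
If $d=1$, then $\YB$ is democratic and $\udf[\YB](m)\approx m^{1/p}$.
\item Every truncation quasi-greedy basis $\YB$ of $H_p(\Disc^d)$ satisfies
\[
\ldf[\YB](m)\approx h_m,\qquad\udf[\YB](m)\approx m^{1/p},\quad m\in\NN.
\]
If $d\ge2$, then $\YB$ is not democratic.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $h_{2m}\le2^{1/p}h_m$, and $\sum_m1/h_m<\infty$ because $p<1$. By \eqref{eq:Hp}, Theorem~\ref{thm:main} and Corollary~\ref{cor:two} apply with $\XB=\HB^d$ and give the displayed estimates. It remains to note that $h_m=m^{1/p}$ if $d=1$, while $h_m/m^{1/p}\to0$ if $d\ge2$.
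\end{proof}

Almost greedy bases are exactly the democratic quasi-greedy ones, and squeeze-symmetric bases are exactly the democratic truncation quasi-greedy ones \cite{AABW}. So every quasi-greedy basis of $H_p(\Disc)$ is almost greedy, and for $d\ge2$ the space $H_p(\Disc^d)$ has neither an almost greedy nor a squeeze-symmetric basis. This recovers \cite[Corollaries 4.3 and 4.6]{AAB}.

\section{Further applications}\label{sect:further}\noindent
Let $0<q<p<1$. In each of the spaces
\[
\ell_p\oplus\ell_q,\quad\ell_p(\ell_q),\quad\ell_q(\ell_p),\quad
\Big(\bigoplus_{n=1}^\infty\ell_q^n\Big)_{\ell_p},\quad
\Big(\bigoplus_{n=1}^\infty\ell_p^n\Big)_{\ell_q},
\]
the unit vectors form an unconditional basis with $\ldf(m)\approx m^{1/p}$ and $\udf(m)\approx m^{1/q}$. By Corollary~\ref{cor:two}, every truncation quasi-greedy basis of these spaces has the same democracy functions, up to equivalence. In particular, as shown in \cite[\S5]{AAB}, none of them has an almost greedy basis.

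The estimate \eqref{eq:main1} carries more information than the democracy functions. For example, let $\YB=(\yy_i)_{i\in\Mt}$ be a truncation quasi-greedy basis of $\ell_p\oplus\ell_q$, and let $\nu$ be the map of Theorem~\ref{thm:main} for the unit vector basis. Split $\Mt$ into $\Mt_p$ and $\Mt_q$ according to the summand to which $\nu(i)$ belongs. Since $\nu$ has uniformly bounded fibres,
\[
\norm{\Ind_A[\YB]}\approx\abs{A\cap\Mt_p}^{1/p}+\abs{A\cap\Mt_q}^{1/q},\quad A\subseteq\Mt\text{ finite}.
\]
Thus $\YB$ is the union of two democratic subsequences, one for each summand.

\end{document}
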